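# Complementarities in Markets with Frictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows which patterns of complementarity guarantee competitive equilibrium when goods are indivisible and payments are subject to frictions. Equilibria exist, under arbitrary continuous frictions and income effects, if the changes in demand caused by small changes in one price form a totally unimodular set. No larger class of sets of price effects will do. The result applies even when demand is not discretely convex. By contrast, the usual formulation of the Unimodularity Theorem, in terms of demand types, fails once there are frictions.

## 1 Introduction

In many markets, what a buyer pays is not what the seller receives. Taxes, commissions, and royalties drive a wedge between the two, and the wedge on one trade can depend on which other trades take place. With such frictions, equilibria need not be efficient, so they cannot be found by maximizing welfare.

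When goods are indivisible, there are two main theories of equilibrium existence. The first allows general frictions but requires substitutes. Fleiner, Jagadeesan, Jankó, and Teytelboym (2019) showed that equilibria exist in trading networks with frictions if preferences are *fully substitutable*, a condition that fails as soon as a firm needs two inputs together. The second allows complements but assumes that money is transferred without friction. Its main result is the Unimodularity Theorem of Danilov, Koshevoy, and Murota (2001) and Baldwin and Klemperer (2019). These theories leave open how far full substitutability can be relaxed in the presence of frictions.

We answer this question in terms of *price effects*: the changes in compensated demand caused by changing the price of one trade. Our main result is that, subject to a standard boundary condition, a set of price effects guarantees equilibrium under arbitrary frictions if and only if it is totally unimodular.

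The choice of price effects as the primitive matters. Without frictions, three sets of vectors coincide:

- the differences between two bundles that tie as an agent's only optimal choices, which make up the agent's *demand type*;
- the price effects; and
- the edge directions of the convex hulls of demand sets.

Frictions pull these sets apart. The following examples show that total unimodularity of the third set asks for more than is needed, while total unimodularity of the first asks for too little.

**Example 1 (A per-machine royalty).** A firm can operate either or both of two machines, but needs a license to operate any. It is charged the price of the license once per machine, although the licensor is paid only once. This firm's demand is not discretely convex in the sense used by the Unimodularity Theorem. Its price effects are nevertheless totally unimodular, and our theorem applies.

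**Example 2 (Duties that depend on the product mix).** A firm uses two of three inputs and makes two of three outputs. Its duties and subsidies depend on how the inputs and outputs are matched. Whenever the firm has exactly two optimal bundles, they differ by at most one input or at most one output, or by replacing one input by another or one output by another. Its demand type is thus the one associated with full substitutability. Yet equilibrium can fail to exist when it trades with fully substitutable firms that face no frictions.

In light of Example 1, our proof does not convexify demand. Instead, we select a bundle for each agent at each point of a fine grid of prices, in such a way that aggregate demand changes by at most one price effect between neighboring points. We then show that total unimodularity forces any such selection to clear markets exactly, apart from a boundary case that we rule out.

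**Related literature.** Kelso and Crawford (1982) established existence under gross substitutes, and Hatfield et al. (2013) treated trading networks with quasilinear utility. Our model extends that of Fleiner et al. (2019). Schlegel (2022) studied the structure of equilibria in their model under full substitutability and the laws of aggregate demand and supply. Our domain strictly contains his. It does not contain all of the domain of Fleiner et al., because fully substitutable preferences that violate those laws can have price effects that are not totally unimodular. Section 5 covers some such preferences, but we do not claim to cover them all.

Baldwin, Jagadeesan, Klemperer, and Teytelboym (2023) incorporated income effects by working with compensated demand, as we do. Jagadeesan and Teytelboym (2024) showed that, without frictions, total unimodularity of compensated price effects is equivalent to an economic condition on bundles of goods and guarantees existence. We adapt their notion of a price effect. They also observed that a small price change can cross several indifference surfaces at once; with frictions, this turns out to be decisive. Lang and Yang (2026) characterized unimodular demand types by exchange properties of quasilinear utility. Nguyen and Vohra (2024) obtained existence without quasilinearity from a substitutes condition on the convex hulls of demand sets, and Huang (2023) used total unimodularity in matching without transfers. None of these existence results covers Example 1. We recover the Unimodularity Theorem, with income effects, for agents who trade at most one unit of each good. We do not recover its full multiunit version.

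Our proof uses the triangulation of Freudenthal (1942). Obtaining discrete zeros by interpolating over a triangulation is familiar from Iimura, Murota, and Tamura (2005) and van der Laan, Talman, and Yang (2007). Those papers require maps to preserve directions, whereas we use a condition on determinants. Schlegel (2022) also broke ties by perturbing prices.

## 2 Setting

There are finite sets $I$ of goods and $J$ of agents. We write $e^i$ for the $i$th unit vector.

Agent $j$ has a finite set $\Omega^j$ of possible *trades*. Each trade $\omega$ involves one unit of a good $i(\omega)$, and is a purchase ($\sigma(\omega)=1$) or a sale ($\sigma(\omega)=-1$). The agent chooses a bundle $\Psi$ from a nonempty family $\mathcal X^j$ of subsets of $\Omega^j$. The resulting net demand is
$$x(\Psi)=\sum_{\omega\in\Psi}\sigma(\omega)\,e^{i(\omega)}\in\mathbb Z^I .$$
A *trading network* is the special case in which each good can be bought by exactly one agent and sold by exactly one other, through one trade each.

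Utility $u^j(\Psi,r,m)$ depends on the bundle, on the vector $r\in\mathbb R^{\Omega^j}$ of prices of trades, and on a lump-sum amount $m\in\mathbb R$ of money. We assume that $u^j(\Psi,\cdot,\cdot)$ is

1. continuous;
2. strictly decreasing in $\sigma(\omega)r_\omega$ for $\omega\in\Psi$, and independent of $r_\omega$ for $\omega\notin\Psi$; and
3. strictly increasing in $m$, with range $\mathbb R$ for each $r$.

The amount $m$ is zero in equilibrium and serves only to define compensation. A utility function that has no such argument, as in Fleiner et al. (2019), fits the model once $m$ is added to it.

Frictions are *separable* if
$$u^j(\Psi,r,m)=U^j\Big(\Psi,\;m-\sum_{\omega\in\Psi}c_\omega(r_\omega)\Big),$$
where each $\sigma(\omega)c_\omega$ is continuous and strictly increasing. There are *no frictions* if, in addition, $c_\omega(r_\omega)=\sigma(\omega)r_\omega$. We do not assume separability.

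At market prices $p\in\mathbb R^I$, agent $j$ faces the prices $p^j=(p_{i(\omega)})_{\omega\in\Omega^j}$ and has demand
$$D^j(p)=\arg\max_{\Psi\in\mathcal X^j}u^j(\Psi,p^j,0).$$
Let $Z(p)$ be the set of sums $\sum_j x(\Psi^j)$ with $\Psi^j\in D^j(p)$ for all $j$. A *competitive equilibrium* consists of prices $p$ and bundles $\Psi^j\in D^j(p)$ with $\sum_jx(\Psi^j)=0$.

An economy has *bounded spending* if
$$\sup\{p\cdot z: p\in\mathbb R^I,\ z\in Z(p)\}<\infty .$$
This condition holds if each agent's net payment is bounded above over all bundles that he ever demands. It is therefore implied by either of the boundary conditions of Fleiner et al. (2019), bounded compensating variations and bounded willingness to pay.

## 3 Price effects with frictions

### 3.1 Price effects and switches

Given a utility level $\bar u$, let $v^j(\Psi,r;\bar u)=-m$, where $m$ solves $u^j(\Psi,r,m)=\bar u$. The function $v^j$ is continuous in $(r,\bar u)$ and inherits property 2. *Compensated demand* is
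$$H^j(r;\bar u)=\arg\max_{\Psi\in\mathcal X^j}v^j(\Psi,r;\bar u).$$
If utility is additive in $m$, then compensated demand is ordinary demand.

**Definition 1.** A nonzero vector $x(\Psi')-x(\Psi)$ is a *price effect* if $H^j(r;\bar u)=\{\Psi\}$ and $H^j(r';\bar u)=\{\Psi'\}$ for some $j$, some $\bar u$, and some $r,r'$ that differ in one coordinate. It has *size at most $\varepsilon$* if $r$ and $r'$ can be chosen to differ by at most $\varepsilon$.

**Definition 2.** A nonzero vector $x(\Psi')-x(\Psi)$ is a *switch* if $H^j(r;\bar u)=\{\Psi,\Psi'\}$ for some $j$, $r$, and $\bar u$.

For a quasilinear agent who faces no frictions and trades at most one unit of each good, the switches are the demand type vectors of Baldwin and Klemperer (2019).

**Proposition 1.** *Every switch is a price effect of arbitrarily small size. If frictions are separable, then every price effect is a switch of the frictionless agent with the same $U^j$.*

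Without separability, a change in the price of a trade can reorder the bundles that contain that trade. One price effect can then combine several switches.

A set of integer vectors is *totally unimodular* if every square submatrix of the matrix with those vectors as columns has determinant $0$ or $\pm1$. Adding unit vectors or negations of members preserves this property. Two standard examples (Schrijver, 1986) are the set of $0$–$1$ vectors whose ones are consecutive, and the *substitutes set*
$$\mathcal A=\{\pm e^i\}_{i\in I}\cup\{e^i-e^{i'}\}_{i\ne i'} .$$

### 3.2 The examples revisited

**Example 1 (continued).** Order the goods as $(a,\ell,b)$, where $a$ and $b$ are the machines and $\ell$ is the license. The feasible bundles are $\varnothing$, $\{a,\ell\}$, $\{\ell,b\}$, and $\{a,\ell,b\}$. Given values $w_a$ and $w_b$, utility is
$$m+\sum_{t\in\Psi\cap\{a,b\}}\big(w_t-r_t-c(r_\ell)\big),\qquad c(r)=\max\{r,r/2\}.$$
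The formula for $c$ matters only at negative prices. It ensures that $c(r)\ge r$ and $2c(r)\ge r$, so the firm's spending is bounded.

The firm decides on each machine separately. A change in $r_a$ or $r_b$ affects one decision, and a change in $r_\ell$ moves both decisions in the same direction. Up to sign, the price effects are therefore
$$(1,0,0),\quad(0,0,1),\quad(1,1,0),\quad(0,1,1),\quad(1,1,1).$$
Their ones are consecutive, so they are totally unimodular.

Now take prices with $w_a-r_a=w_b-r_b=c(r_\ell)$. All four bundles are demanded, and their convex hull is a tetrahedron. Two of its edges are $(1,0,-1)$ and $(1,1,1)$, whose $a$- and $b$-components have determinant $2$. So no totally unimodular set contains the edge directions of this demand set. ∎

**Example 2 (continued).** There are three inputs $a_k$ and three outputs $b_k$, with prices $\alpha_k$ and $\beta_k$ for $k=1,2,3$. For each $k$, a trader $g_k$ either does nothing or buys $b_k$ and sells $a_k$, receiving utility $m$ or $m+\alpha_k-\beta_k$, respectively.

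The other party to all six trades is a firm $f$. It chooses a *design* $(s,t)$ with $s\neq t$. Letting $h$ be the third index, the design uses inputs $a_t$ and $a_h$ and yields outputs $b_s$ and $b_h$. The unmatched input bears a duty and the unmatched output earns a subsidy, so profit is
$$2\beta_s+\beta_h-2\alpha_t-\alpha_h .$$
An input that is not bought is made in-house, in which case its price is replaced by $3$ in this formula. An output that is not sold is scrapped, in which case its price is replaced by $1$.

A bundle is a pair $(A,B)$, listing the indices of the inputs bought and of the outputs sold. It is feasible if some design has $s\notin A$ and $t\notin B$. Its utility is $m$ plus the highest profit among such designs. Properties 1–3 hold, and every firm can decline all trades.

Put $\hat\alpha_k=\min\{\alpha_k,3\}$, $\hat\beta_k=\max\{\beta_k,1\}$, and $\gamma_k=\hat\alpha_k+\hat\beta_k$. The highest profit from design $(s,t)$ is
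$$\sum_k(\hat\beta_k-\hat\alpha_k)+\gamma_s-\gamma_t .$$
Hence a design is optimal exactly when $s$ maximizes $\gamma$ and $t$ minimizes $\gamma$. A bundle $(A,B)$ is demanded exactly when, for some optimal design,
$$\begin{aligned}\{k\ne s:\alpha_k<3\}&\subseteq A\subseteq\{k\neq s:\alpha_k\le3\},\\ \{k\ne t:\beta_k>1\}&\subseteq B\subseteq\{k\ne t:\beta_k\ge1\}.\end{aligned}\tag{1}$$

We show in the Appendix that all switches lie in $\mathcal A$. The price effects do not. Suppose that every $\alpha_k<3$, that every $\beta_k>1$, and that $\gamma_1<\gamma_3<\gamma_2$ are close together. A small rise in $\alpha_1$ changes the design from $(2,1)$ to $(1,3)$. The resulting price effect is $-e^{a_1}+e^{a_2}-e^{b_1}+e^{b_3}$. Trader $g_1$ has the price effect $-e^{a_1}+e^{b_1}$. The $a_1$- and $b_1$-components of these two vectors have determinant $-2$. ∎

## 4 Equilibrium existence

Our main result is that totally unimodular price effects suffice for existence, whatever form the frictions take.

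**Theorem 1.** *Suppose that spending is bounded and that, for some $\varepsilon>0$, the price effects of size at most $\varepsilon$ form a totally unimodular set. Then a competitive equilibrium exists.*

For instance, the firm in Example 1 can be placed in a market with any agents whose spending is bounded and whose price effects, up to sign, have consecutive ones. These include sellers of single goods and buyers of the package of all three.

### 4.1 Necessity of total unimodularity

Theorem 1 cannot be extended to any other set of price effects that allows goods to be traded individually.

**Theorem 2.** *Let $\mathcal D\subseteq\mathbb Z^I$ contain the unit vectors and be closed under negation. Competitive equilibria exist in all economies with bounded spending and price effects in $\mathcal D$ if and only if $\mathcal D$ is totally unimodular.*

The "only if" direction needs no frictions, and is in substance the necessity part of the Unimodularity Theorem (Baldwin and Klemperer, 2019). We include its short proof. Thus frictions do not shrink the family of patterns of complementarity that guarantee equilibrium, as long as those patterns are measured by price effects.

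### 4.2 Insufficiency of demand types

The conclusion is different if patterns are measured by switches.

**Theorem 3.** *The trading network of Example 2 has bounded spending, and all of its switches lie in the totally unimodular set $\mathcal A$. It has no competitive equilibrium.*

By Proposition 1 and Theorem 1, such an example must involve frictions that are not separable.

### 4.3 Applications

**Taxes and commissions.** Suppose that every agent can decline all trades and that frictions are separable, with $c_\omega(r)\ge\sigma(\omega)r$. A demanded bundle is at least as good as no trade, so $\sum_{\omega\in\Psi}c_\omega(r_\omega)$ is bounded above over demanded bundles. Hence spending is bounded. By Proposition 1, equilibria exist whenever the switches of the underlying frictionless preferences are totally unimodular. Tax schedules can be nonlinear and can differ across agents and trades.

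For exchange economies in which agents demand at most one unit of each good, this hypothesis follows from bundle consistency (Jagadeesan and Teytelboym, 2024, Proposition 3). In the separable case, every demand set is that of a frictionless agent at adjusted prices, so one could also adapt the convexification argument of Danilov et al. (2001).

**Substitutes.** Consider a trading network with utility additive in $m$, and raise the price of one trade between two points at which demand is unique. Full substitutability says that net demand for every other trade weakly rises. The laws of aggregate demand and supply say that the sum of net demands weakly falls. Since net demand for the trade itself falls by at most one, the price effect lies in $\mathcal A$. So Theorem 1 covers the domain of Schlegel (2022).

**Assembly networks.** Consider a trading network in which each firm must execute either all of its trades or none. Each firm has one price effect up to sign, namely $x(\Omega^j)$. The matrix with these columns has one $+1$ and one $-1$ in each row, so it is totally unimodular. With bounded spending, equilibria therefore exist for every network structure and all frictions, even though all inputs of a firm are perfect complements.

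## 5 When demand is perturbed by other instruments

Theorem 1 perturbs demand by changing the prices of trades. The argument works for other perturbations as well, and different agents can be perturbed in different ways.

**Definition 3.** An *instrument system* for agent $j$ consists of a finite set $K^j$ of instruments, a nonempty family $\mathcal Y^j$ of subsets of $K^j$ called *plans*, a map $\xi^j:\mathcal Y^j\to\mathbb Z^I$, and a payoff $W^j(Y,q,p)$ that is continuous in $(q,p)\in\mathbb R^{K^j}\times\mathbb R^I$, such that:

- (a) if $Y$ maximizes $W^j(\cdot,0,p)$, then $\xi^j(Y)=x(\Psi)$ for some $\Psi\in D^j(p)$; and
- (b) if instrument $k$ belongs to exactly one of $Y$ and $Y'$, then $W^j(Y,q,p)-W^j(Y',q,p)$ is strictly monotone in $q_k$.

A nonzero vector $\xi^j(Y')-\xi^j(Y)$ is an *$\varepsilon$-effect* if $Y$ and $Y'$ are the unique maximizers of $W^j(\cdot,q,p)$ and $W^j(\cdot,q',p)$, respectively, for some $p$ and some $q,q'\in[-\varepsilon,\varepsilon]^{K^j}$ that differ in one coordinate.

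**Theorem 4.** *Suppose that spending is bounded and that each agent has an instrument system. If, for some $\varepsilon>0$, the $\varepsilon$-effects of all agents together form a totally unimodular set, then a competitive equilibrium exists.*

Theorem 1 is the case in which the instruments are compensated price changes. Other choices include uncompensated price changes and lump-sum fees on trades. The dependence of $W^j$ on $p$ is restricted only by continuity, and the proof uses utility only through (a). The theorem therefore continues to hold if agents also care about the prices of goods that they do not trade.

The proof has three steps. First, we prove a discrete fixed point lemma for integer-valued maps whose increments are totally unimodular. Second, we find finitely many settings of each instrument that break all ties, in every combination in which they will be used. Third, we change the settings of different instruments at different places on a price grid, so that at most one changes at a time.

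The following example uses instruments to reach substitutable preferences that violate the law of aggregate demand.

**Example 3.** A firm has two tasks, each worth $w$. Task $t\in\{1,2\}$ can be left undone, given to specialist $t$ at cost $r_t$, or given to a generalist $0$ at cost $c(r_0)$, with $c$ as in Example 1. The utility of a set of workers is $m$ plus the highest profit from an assignment that uses exactly those workers.

Workers are substitutes. But a rise in $r_0$ can replace the generalist with both specialists, giving the price effect $(-1,1,1)$. If another firm has the price effect $(0,1,-1)$, then Theorem 1 does not apply.

Now let the instruments be the permitted task–worker pairs and the plans be the assignments. Let $\xi(Y)$ indicate the workers used, and let $W$ be profit minus $\sum_{k\in Y}q_k$. One instrument affects only one task, so at most one worker leaves and at most one joins. All effects lie in $\mathcal A$, and Theorem 4 applies. ∎

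## 6 Conclusion

Total unimodularity determines which sets of price effects guarantee equilibrium, with or without frictions. What frictions change is the object to which the test must be applied. Checking the demand type is no longer enough, and discrete convexity of demand is no longer required.

For market design, the results distinguish between two kinds of charges. Charges levied trade by trade cannot create new price effects. Charges that depend on the whole bundle can, and they can destroy equilibrium even when every two-way indifference looks like substitutability. We leave open whether one condition on preferences covers both our domain and all fully substitutable preferences.

## Appendix: Proofs

We prove Theorem 4 first, then deduce Theorems 1 and 2. The proofs of Theorem 3 and Proposition 1 are independent of these.

### A.1 Preliminaries

**Lemma 1.** *Let $\mathcal D$ be totally unimodular, let $N\ge1$, and let $G=\{0,\dots,N\}^I$. Suppose that $f:G\to\mathbb Z^I$ satisfies $f(a+e^i)-f(a)\in\mathcal D\cup\{0\}$ whenever $a,a+e^i\in G$. Then there is $a\in G$ such that, for every $i$, $f_i(a)>0$ implies $a_i=N$ and $f_i(a)<0$ implies $a_i=0$.*

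*Proof.* Let $n=|I|$. For $a\in\mathbb Z^I$, let $\bar a\in G$ be obtained by truncating each coordinate to $[0,N]$, and define
$$g(a)=f(\bar a)-(a-\bar a).$$
If $0\le a_i<N$, then $g(a+e^i)-g(a)\in\mathcal D\cup\{0\}$. Otherwise this difference is $-e^i$. So the increments of $g$ form a totally unimodular set.

The Freudenthal triangulation of $\mathbb R^I$ has a simplex for each $a^0\in\mathbb Z^I$ and each ordering $\pi$ of $I$, with vertices $a^0$ and $a^k=a^{k-1}+e^{\pi(k)}$ for $k=1,\dots,n$. Extend $g$ affinely on each simplex to obtain a continuous map $\hat g$. The image of a simplex is
$$\Big\{g(a^0)+\sum_{k=1}^n\lambda_kd^k:\ 1\ge\lambda_1\ge\dots\ge\lambda_n\ge0\Big\},\qquad d^k=g(a^k)-g(a^{k-1}).\tag{2}$$
Call the simplex *regular* if $d^1,\dots,d^n$ are linearly independent.

At integer points, $g(a)+a=f(\bar a)+\bar a$ is bounded. Hence there is an integer $R$ with $\|\hat g(y)+y\|_\infty\le R$ for all $y$. For $z\in[-1,1]^I$, the map $y\mapsto\hat g(y)+y-z$ sends the cube $Q=[-R-1,R+1]^I$ into itself. By Brouwer's theorem, $z\in\hat g(Q)$.

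The cube $Q$ is a union of finitely many simplices. The images of those that are not regular lie in finitely many hyperplanes. So the union of the images of the regular ones is a closed set that contains a dense subset of $[-1,1]^I$, and hence contains $0$.

Thus $\sum_k\lambda_kd^k=-g(a^0)$ for some regular simplex and some $\lambda$ as in (2). The matrix with columns $d^k$ has determinant $\pm1$, so $\lambda$ is an integer vector. It must have the form $(1,\dots,1,0,\dots,0)$. Hence $g$ vanishes at a vertex $a$ of the simplex. Then $f(\bar a)=a-\bar a$, and $\bar a$ has the required property. ∎

For the next lemma, fix $M>0$ and let $P=[-M,M]^I$. Interiors and neighborhoods are relative to $P$.

**Lemma 2.** *Fix an agent with an instrument system, and let $\eta>0$. For each instrument $k$, there are a finite set $T_k\subseteq(-\eta,\eta)$ and compact sets $C_{k,s}\subseteq P$, for $s\in T_k$, such that:*

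1. *for each $k$, the interiors of the sets $C_{k,s}$ cover $P$; and*
2. *if $q\in\prod_kT_k$ and $p\in\bigcap_kC_{k,q_k}$, then $W(\cdot,q,p)$ takes distinct values at distinct plans.*

*Proof.* Number the agent's instruments $1,\dots,\kappa$, and write
$$\Delta_{Y,Y'}(q,p)=W(Y,q,p)-W(Y',q,p).$$
We construct the sets for one instrument at a time. Once the first $k$ have been treated, for $t\in T_1\times\dots\times T_k$ let $C(t)=\bigcap_{l\le k}C_{l,t_l}$, with $C(t)=P$ if $k=0$. We maintain the following property, in which vectors are padded with zeros.

> $(*_k)$ If $Y$ and $Y'$ differ in one of the first $k$ instruments, then $\Delta_{Y,Y'}(t,p)\neq0$ for all $t\in T_1\times\dots\times T_k$ and all $p\in C(t)$.

Property $(*_0)$ is vacuous. Suppose that $(*_k)$ holds and $k<\kappa$. There are finitely many triples $(t,Y,Y')$, and each $C(t)$ is compact. So there is $\eta'\in(0,\eta)$ such that the differences in $(*_k)$ remain nonzero when $t$ is replaced by $(t,s)$ with $|s|<\eta'$.

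Fix $p\in P$. For each $t$ and each pair $Y,Y'$ that differ in instrument $k+1$, condition (b) shows that $\Delta_{Y,Y'}((t,s),p)=0$ for at most one $s$. Choose $s(p)\in(-\eta',\eta')$ different from these finitely many values. By continuity, there is a compact neighborhood $V(p)$ of $p$ such that $\Delta_{Y,Y'}((t,s(p)),p')\ne0$ for all such $t,Y,Y'$ and all $p'\in V(p)$.

Choose finitely many points $p$ such that the interiors of the sets $V(p)$ cover $P$. Let $T_{k+1}$ consist of the corresponding values $s(p)$. Let $C_{k+1,s}$ be the union of the chosen sets $V(p)$ with $s(p)=s$. Then part 1 holds for instrument $k+1$, and $(*_{k+1})$ holds. Property $(*_\kappa)$ is part 2. ∎

### A.2 Proof of Theorem 4

Let $\mathcal D$ be the set of $\varepsilon$-effects. By bounded spending, we can choose $M>0$ with
$$M>\sup\{p\cdot z:p\in\mathbb R^I,\ z\in Z(p)\}.\tag{3}$$
Let $P=[-M,M]^I$. Regard the instruments of different agents as distinct, and number them $1,\dots,K$. We can assume that $K\ge1$, by adding an instrument that belongs to no plan and does not affect payoffs.

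**Staggering the instruments.** Fix $\eta\in(0,\varepsilon]$ and apply Lemma 2 to each agent. By the Lebesgue number lemma, there is $\delta>0$ such that, for every $k$, each subset of $P$ of sup-norm diameter at most $\delta$ lies in some $C_{k,s}$. Choose an integer $N$ with $2M(K+1)/N\le\delta$. Let $G=\{0,\dots,N\}^I$, and define
$$p_i(y)=-M+2My_i/N\qquad\text{for }y\in[0,N]^I.$$

For each instrument $k$, partition $G$ into *$k$-blocks* according to the value of the vector
$$\big(\lfloor(a_i+k)/K\rfloor\big)_{i\in I}.$$
The points of $[0,N]^I$ within sup-norm distance $1$ of a given $k$-block form a set of diameter at most $K+1$. Its image under $p(\cdot)$ therefore lies in some $C_{k,s}$. Choose one such $s$ for the block, and set $q_k(a)=s$ for all $a$ in the block. This construction has two properties.

- (i) If $a\in G$, $y\in[0,N]^I$, and $\|y-a\|_\infty\le1$, then $p(y)\in C_{k,q_k(a)}$ for every $k$.
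- (ii) If $a,a+e^i\in G$, then $q(a)$ and $q(a+e^i)$ differ in at most one coordinate. Indeed, the two points lie in different $k$-blocks only if $K$ divides $a_i+1+k$, and this holds for exactly one $k\in\{1,\dots,K\}$.

Let $q^j(a)$ be the part of $q(a)$ that belongs to agent $j$. By (i) and Lemma 2, $W^j(\cdot,q^j(a),p(a))$ has a unique maximizer $Y^j(a)$. Define
$$f(a)=\sum_{j}\xi^j(Y^j(a)).$$

**The increments of $f$.** Let $a$ and $a'=a+e^i$ lie in $G$. By (i) and Lemma 2, $W^j(\cdot,q^j(a),p)$ has no ties at any $p$ on the segment from $p(a)$ to $p(a')$. By continuity, its maximizer is constant on that segment. So $Y^j(a)$ is the unique maximizer of $W^j(\cdot,q^j(a),p(a'))$, while $Y^j(a')$ is the unique maximizer of $W^j(\cdot,q^j(a'),p(a'))$.

By (ii), $q^j(a)=q^j(a')$ for all agents but at most one, and the plans of those agents do not change. For the remaining agent, one instrument changes within $[-\varepsilon,\varepsilon]$ at the fixed price vector $p(a')$. Hence
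$$f(a')-f(a)\in\mathcal D\cup\{0\}.$$

**Market clearing.** Lemma 1 gives $a\in G$ such that $p_i(a)=M$ whenever $f_i(a)>0$, and $p_i(a)=-M$ whenever $f_i(a)<0$. Therefore
$$p(a)\cdot f(a)=M\|f(a)\|_1 .$$

Carry out this construction for a sequence $\eta\to0$. There are finitely many profiles of plans, and $P$ is compact. Along a subsequence, the selected profile is a constant $(Y^j)_{j\in J}$ and the selected prices converge to some $p^*$. The instrument settings converge to $0$. By continuity, $Y^j$ maximizes $W^j(\cdot,0,p^*)$. By (a), $z=\sum_j\xi^j(Y^j)$ belongs to $Z(p^*)$.

In the limit we also have $p^*\cdot z=M\|z\|_1$. By (3), it follows that $\|z\|_1<1$. As $z$ is an integer vector, $z=0$, and $p^*$ supports a competitive equilibrium. ∎

### A.3 Proof of Theorem 1

Let $\bar u^j(p)=\max_\Psi u^j(\Psi,p^j,0)$, which is continuous in $p$. Take $K^j=\Omega^j$, $\mathcal Y^j=\mathcal X^j$, $\xi^j=x$, and
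$$W^j(\Psi,q,p)=v^j\big(\Psi,\,p^j+q;\,\bar u^j(p)\big).$$
We have $W^j(\Psi,0,p)\le0$, with equality exactly when $\Psi\in D^j(p)$. This gives (a).

If $\omega$ belongs to exactly one of two bundles, then the payoff of that bundle is strictly monotone in $q_\omega$, and the payoff of the other does not depend on $q_\omega$. This gives (b).

Every $(\varepsilon/2)$-effect is a price effect of size at most $\varepsilon$. So Theorem 4 applies. ∎

### A.4 Proof of Theorem 2

The "if" direction follows from Theorem 1. For the converse, suppose that $\mathcal D$ is not totally unimodular. Take a square submatrix whose determinant is at least $2$ in absolute value, and add the unit vectors of the omitted rows to the corresponding members of $\mathcal D$. This gives linearly independent $d^1,\dots,d^n\in\mathcal D$, with $n=|I|$, that generate a proper sublattice of $\mathbb Z^I$. Hence there is a nonzero $\lambda\in[0,1)^n$ for which $z=\sum_k\lambda_kd^k$ is an integer vector.

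Consider the following quasilinear agents, none of whom faces frictions.

- For each $k$, one agent can either do nothing or execute a package with net demand $d^k$. He values both options at $0$.
- For each good $i$, there are $|z_i|$ *suppliers*. Each can either do nothing or execute one trade with net demand $-\operatorname{sign}(z_i)e^i$, which he values at $1$.

Spending is bounded, and all price effects lie in $\mathcal D$.

Suppose that there is an equilibrium. Payments cancel, so the sum of equilibrium payoffs is the number of suppliers who trade. Each agent's payoff is at least what he would expect, at the same prices, if all suppliers traded and package $k$ were executed with probability $\lambda_k$. These random choices clear markets in expectation, so their expected payoffs sum to $\|z\|_1$. Hence all suppliers trade in equilibrium.

Market clearing then gives $z=\sum_kt_kd^k$ for some $t\in\{0,1\}^n$. Linear independence implies that $t=\lambda$, which is impossible. ∎

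### A.5 Proof of Theorem 3

**Bounded spending.** By (1), firm $f$ buys only at prices of at most $3$ and sells only at prices of at least $1$. A trader $g_k$ trades only if his net payment is at most $0$.

**Switches.** The switches of $g_k$ are $\pm(e^{b_k}-e^{a_k})$, which lie in $\mathcal A$. For $f$, we show that any two bundles demanded at the same prices are joined by a sequence of demanded bundles whose successive differences in net demand lie in $\mathcal A$. This implies that every switch lies in $\mathcal A$.

Let $A_0=\{k:\alpha_k<3\}$ and $B_0=\{k:\beta_k>1\}$. By (1), any demanded bundle can be reduced, one trade at a time and through demanded bundles, to
$$(A_0\setminus\{s\},\,B_0\setminus\{t\})$$
for an optimal design $(s,t)$.

Any two optimal designs are joined by a sequence of optimal designs in which one index changes at a time. If $\gamma$ is not constant, this holds because the optimal designs form the product $\arg\max\gamma\times\arg\min\gamma$. If $\gamma$ is constant, then all six designs are optimal, and they form the cycle
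$$(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).$$
Changing $s$ adds at most one input and removes at most one. Changing $t$ does the same for outputs. So each such step changes net demand by an element of $\mathcal A\cup\{0\}$.

**Nonexistence.** Suppose that there is an equilibrium in which $f$ chooses $(A,B)$, and let $(s,t)$ be an optimal design for which (1) holds. Trader $g_k$ executes both of his trades or neither, so market clearing gives $A=B$. Since $s\notin A$ and $t\notin B$, neither $s$ nor $t$ belongs to $A=B$. Traders $g_s$ and $g_t$ are thus idle, so $\alpha_s\le\beta_s$ and $\alpha_t\le\beta_t$.

As $s\ne t$ and $s\notin B$, (1) gives $\beta_s\le1$. Hence $\alpha_s\le1$ and $\gamma_s\le2$. As $t\neq s$ and $t\notin A$, (1) gives $\alpha_t\ge3$. Hence $\beta_t\ge3$ and $\gamma_t\ge6$. But an optimal design satisfies $\gamma_s\ge\gamma_t$, a contradiction. ∎

### A.6 Proof of Proposition 1

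Suppose that $H^j(r;\bar u)=\{\Psi,\Psi'\}$, and take a trade $\omega$ that belongs to exactly one of the two bundles. After a small enough change in $r_\omega$, all other bundles remain strictly worse. An increase in $r_\omega$ breaks the tie in one direction, and a decrease breaks it in the other. So the switch is a price effect of arbitrarily small size.

Now suppose that frictions are separable. Then
$$v^j(\Psi,r;\bar u)=V(\Psi)-\sum_{\omega\in\Psi}c_\omega(r_\omega),\qquad V(\Psi)=-U^j(\Psi,\cdot)^{-1}(\bar u).$$
Let a change in $r_\omega$ move unique compensated demand from $\Psi$ to $\Psi'\ne\Psi$. The change does not affect the ranking of the bundles that contain $\omega$, nor the ranking of those that do not. So one of $\Psi,\Psi'$ is the unique best bundle in the first class, and the other is the unique best bundle in the second.

By the intermediate value theorem, the two tie at some intermediate price vector $r$, where compensated demand is exactly $\{\Psi,\Psi'\}$. The frictionless agent has the same compensated demand at the prices $\big(\sigma(\omega')c_{\omega'}(r_{\omega'})\big)_{\omega'\in\Omega^j}$. ∎
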